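# Is myopia costly? Optimal sequential design and replication for stochastic simulation experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

Noisy simulation experiments are often designed one run at a time, each run minimizing the integrated mean-squared prediction error (IMSPE) of a Gaussian process surrogate. We prove that this myopic rule loses nothing asymptotically. For Matérn kernels of any smoothness $\nu$, in any dimension $d$ and under heteroskedastic noise, the ratio of its IMSPE to that of the best $N$-run design tends to one. We give the exact constant in the error and the limiting distribution of the runs. We then determine how much replication an optimal design can afford: full efficiency is attainable with $n$ unique locations if and only if $n/N^{d/(2\nu+d)}\to\infty$. Optimality persists under lookahead over replicates, estimated noise variances, and misspecified scale and lengthscales. The main tool is a monotonicity formula for the posterior variance under an arbitrary periodic design.

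**Keywords:** computer experiment, Gaussian process, greedy algorithm, asymptotic optimality, input-dependent noise, replicated observations

## 1 Introduction

IMSPE has been a standard design criterion for Gaussian process (GP) surrogates since Sacks et al. (1989). For a stochastic simulator, a design specifies both where to run the code and how often to repeat each run (Ankenman et al., 2010). Optimizing all these choices jointly is out of reach at realistic budgets. The usual substitute is to add whichever single run reduces IMSPE the most (Cohn, 1996; Seo et al., 2000).

Binois et al. (2019) made this approach practical under input-dependent noise. They derived closed forms for the criterion, a condition under which the next run should be a replicate, and a lookahead scheme that favors replication. Their experiments suggest that many unique locations can be traded for replicates without losing accuracy. Two questions remain. How far is the sequential design from the best one-shot design? And how few unique locations are enough?

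The literature gives partial answers. With a fixed finite number of parameters, one-point-at-a-time algorithms converge to an optimal design (Wynn, 1970; Wu and Wynn, 1978). For GPs, Bect et al. (2019) prove consistency of several myopic rules. Zhu and Li (2026) analyze an approximate IMSPE criterion, enforcing quasi-uniformity by a separation constraint. IMSPE is not supermodular in general, and approximate supermodularity controls only the error removed, rather than the error that remains (Bian et al., 2017; Chamon and Ribeiro, 2017). The closest result is that of Mussmann (2026). In Bayesian linear regression, he bounds the ratio of greedy to optimal risk by $1.582$ plus the largest initial leverage, and shows that linear dependence on leverage is unavoidable in general. Error rates for non-sequential noisy designs appear in Plaskota (1996), Ritter (2000) and Le Gratiet and Garnier (2015).

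These results leave open whether myopia has a lasting cost for a GP. The number of features being learned grows with $N$, so there is no fixed objective for the algorithm to converge on. A greedy design could conceivably keep forming clusters at ever finer scales and remain a constant factor from the optimum.

Here we show that this does not happen. The optimal error is asymptotic to $C_*N^{-\alpha}$, with $\alpha=2\nu/(2\nu+d)$, which corresponds to removing a fraction $\alpha/N$ of the error per run. We prove that, once posterior variances are small, *every* design that is worse by a fixed factor admits a run removing a strictly larger fraction. A greedy design must therefore catch up. The argument tolerates small departures from greediness, and these leave room for as much replication as any optimal design can have.

Our statements are asymptotic. They do not deny that lookahead can help at small budgets.

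Section 2 sets out the model and main results. Section 3 proves the monotonicity formula and the optimality of greedy design. Section 4 treats lookahead, replication and unknown model components, and Section 5 gives examples. Technical estimates are collected in two appendices.

## 2 Background and main results

### 2.1 Gaussian process regression with replicates

Let $D\subset\mathbb R^d$ be the closure of a bounded Lipschitz domain. A run at $x\in D$ returns the value of a zero-mean GP plus independent Gaussian noise of variance $r(x)$. Prediction error is weighted by $w(x)$. Both $r$ and $w$ are continuous and positive on $D$. The kernel is
$$k(x,x')=(2\pi)^{-d}\int \frac{e^{i\omega\cdot(x-x')}}{\Lambda(\omega)}\,d\omega .$$

We call $k$ *admissible* if $\Lambda$ is even, continuous and positive, and $\Lambda(\omega)/L(\omega)\to1$ as $|\omega|\to\infty$. Here $L$ is even, convex, $C^1$, positive away from the origin, and homogeneous of degree $2s>d$. Admissibility is assumed throughout. Every isotropic or geometrically anisotropic Matérn kernel qualifies, since $\Lambda(\omega)\propto(1+|T\omega|^2)^s$ with $T$ invertible. Put
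$$\nu=s-\frac d2,\qquad \alpha=\frac{2\nu}{2\nu+d},\qquad \beta=1-\alpha=\frac d{2s}.$$
Positive constants $c,C$ depend only on $D,k,r,w$ and may change between lines.

A design $x_1,\dots,x_N$, with repeats allowed, has *precision measure* $\eta=\sum_j\delta_{x_j}/r(x_j)$. We write $n$ for its number of unique locations. For any finite measure $\eta$ on $D$ and $f\in H^s(\mathbb R^d)$, set
$$H_\eta[f]=\|f\|_\Lambda^2+\int f^2\,d\eta,\qquad \|f\|_\Lambda^2=(2\pi)^{-d}\int\Lambda|\hat f|^2 .$$
The reproducing kernel $k_\eta$ of this squared norm is the posterior covariance. Hence the de-noised posterior variance is
$$v_\eta(x)=k_\eta(x,x)=\sup_{f\ne0}\frac{f(x)^2}{H_\eta[f]}=\sup_f\{2f(x)-H_\eta[f]\}.\tag{1}$$
The IMSPE is $I(\eta)=\int_Dv_\eta w$. We abbreviate it to $I_N$ for an $N$-run design, and let $I_N^*$ be its infimum over all such designs. A sequence of designs is *asymptotically optimal* if $I_N/I_N^*\to1$.

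### 2.2 Sequential design and its benchmark

By the rank-one update formula, a further run at $x$ reduces IMSPE by the *gain*
$$g_N(x)=\frac{q_\eta(x)}{r(x)+v_\eta(x)},\qquad q_\eta(x)=\int_Dk_\eta(x,z)^2w(z)\,dz.\tag{2}$$
Define
$$M_N=\max_D g_N,\qquad \sigma_N^2=\max_Dv_\eta,\qquad \lambda_N=\frac{\sigma_N^2}{\min_D r},\qquad \tau_N=1-\frac{g_N(x_{N+1})}{M_N}.$$
A sequence $x_1,x_2,\dots$ is *nearly greedy* if $N^{-1}\sum_{j\le N}\tau_j\to0$. This includes exact greedy selection from any initial design, with any rule for ties. It also allows a vanishing fraction of arbitrary runs. Our results are deterministic, so they apply path by path to data-dependent designs.

The limits involve
$$c_L=(2\pi)^{-d}\!\int\!\frac{d\omega}{1+L(\omega)},\quad Z=\int_D(wr^\alpha)^{\frac1{1+\alpha}},\quad C_*=c_LZ^{1+\alpha},\quad p^*=\frac{(wr^\alpha)^{\frac1{1+\alpha}}}{Z}.$$

**Theorem 2.1.**

(a) $N^\alpha I_N^*\to C_*$.

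(b) Every nearly greedy sequence satisfies $I_N/I_N^*\to1$ and $\sigma_N^2=O(N^{-\alpha})$.

(c) For any asymptotically optimal sequence of designs, the empirical distribution of the runs converges weakly to the distribution with density $p^*$.

**Theorem 2.2.**

(a) There is $c>0$ such that, for every $\kappa\ge1$ and all sufficiently large $N$, each design with $n\le\kappa N^\beta$ satisfies $I_N/I_N^*\ge1+c\kappa^{-1/\beta}$. Thus asymptotic optimality requires $n/N^\beta\to\infty$.

(b) If $\bar n_N/N^\beta\to\infty$, there is a nearly greedy sequence with $n\le\bar n_N$ for all large $N$.

The forms of $C_*$ and $p^*$ are what the equivalent-kernel approximation of Silverman (1984) suggests for regular designs. The difficulty is that a greedy design has no known regularity.

## 3 IMSPE through the lens of periodic designs

We cut $D$ into small cubes and replace the design in each cube by its periodic extension. This restores enough symmetry for an exact calculation without restricting the design inside the cube.

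### 3.1 A monotonicity formula

Let $\eta$ be a finite measure on a half-open cube $Q$ of side $\ell$, with periodic extension $\eta^{\rm per}$. Add a uniform precision density $t>0$, and define
$$\mathcal E_t[f]=\|f\|_L^2+t\int|f|^2+\int|f|^2d\eta^{\rm per},\qquad F(t)=\ell^{-d}\int_Q\sup_{f\ne0}\frac{|f(x)|^2}{\mathcal E_t[f]}\,dx .$$
Write $\rho=\eta(Q)/\ell^d$ and $u=\rho+t$. A uniform $\eta$ gives $F=c_Lu^{-\alpha}$. In general we measure the loss from non-uniformity by
$$y=\log\frac{F(t)}{c_Lu^{-\alpha}}.$$

We use the Floquet–Bloch decomposition (see Kuchment, 2016). Let $V$ be the space of complex periodic $H^s$ functions $\phi=\sum_m\phi_me^{im\cdot x}$, with $m\in(2\pi/\ell)\mathbb Z^d$. For $\theta\in\mathbb R^d$, the form
$$B_\theta[\phi]=\sum_m\{L(\theta+m)+t\}|\phi_m|^2+\ell^{-d}\int_Q|\phi|^2d\eta$$
is bounded and coercive on $V$, since $s>d/2$. Let $a=a(\theta)$ solve $B_\theta(\phi,a)=\phi_0$ for all $\phi\in V$, and put
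$$G(\theta)=a_0=B_\theta[a]=\sup_{\phi\ne0}\frac{|\phi_0|^2}{B_\theta[\phi]}\le\frac1{L(\theta)+t}.\tag{3}$$

**Lemma 3.1.** We have $F(t)=(2\pi)^{-d}\int_{\mathbb R^d}G(\theta)\,d\theta$ and $|a_m(\theta)|=|a_{-m}(\theta+m)|$.

*Proof.* Multiplication by $e^{im\cdot x}$ is an isometry from $(V,B_{\theta+m})$ onto $(V,B_\theta)$. Thus $e^{im\cdot x}a(\theta+m)$ represents the functional $\phi\mapsto\phi_m$ for $B_\theta$, and has squared norm $G(\theta+m)$. Its inner product with $a(\theta)$ gives $a_m(\theta)=\overline{a_{-m}(\theta+m)}$.

For $\theta\in Q^*=[0,2\pi/\ell)^d$, let $\phi^\theta=\sum_m\hat f(\theta+m)e^{im\cdot x}$. This identifies $H^s(\mathbb R^d)$ with $L^2(Q^*;V)$. Fourier inversion and Parseval's identity give
$$f(x)=(2\pi)^{-d}\int_{Q^*}e^{i\theta\cdot x}\phi^\theta(x)\,d\theta,\qquad \mathcal E_t[f]=(2\pi)^{-d}\int_{Q^*}B_\theta[\phi^\theta]\,d\theta .$$
The squared norm of evaluation at $x$ is therefore $(2\pi)^{-d}\int_{Q^*}\sum_j|\phi^{\theta,j}(x)|^2d\theta$, where $(\phi^{\theta,j})_j$ is an orthonormal basis for $B_\theta$. The average of the integrand over $x\in Q$ is $\sum_m\sum_j|\phi_m^{\theta,j}|^2=\sum_mG(\theta+m)$. ∎

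Now compare with the uniform case by setting
$$G_0=\frac1{L(\theta)+u},\qquad \Delta=G-G_0,\qquad \xi=a-G_0\mathbf 1 .$$
Since $B_\theta[\mathbf 1]=1/G_0$ and $B_\theta(\mathbf 1,a)=1$,
$$\Delta=\xi_0=B_\theta[\xi]\ge\sum_mL(\theta+m)|\xi_m|^2.\tag{4}$$
In particular $y\ge0$, a periodic counterpart of the lower bound of Opper and Vivarelli (1999). The next result is the core of the paper. It says that adding uniform precision strictly improves the efficiency of every inefficient design.

**Proposition 3.1.** There is $c>0$, depending only on $L$, such that for all $\ell$, $\eta$ and $t>0$,
$$u\,\frac{dy}{dt}\le-c\min(1,y)^3 .$$

*Proof.* As a bounded form on $V$, $B_\theta$ is $C^1$ in $(\theta,t)$. Differentiating its inverse gives
$$-\partial_tG=\sum_m|a_m|^2\ge G^2,\qquad -\nabla G=\sum_m|a_m|^2\nabla L(\theta+m).\tag{5}$$
Subtract $-\nabla G_0=G_0^2\nabla L(\theta)$ and use Euler's identity $\theta\cdot\nabla L(\theta)=2sL(\theta)$. This yields
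$$-\theta\cdot\nabla\Delta=\sum_m|\xi_m|^2\,\theta\cdot\nabla L(\theta+m)+4sL(\theta)G_0\Delta.\tag{6}$$

To bound the sum, note that convexity gives $L(\pm\theta)\ge L(\omega)+\nabla L(\omega)\cdot(\pm\theta-\omega)$. By evenness and Euler's identity,
$$|\theta\cdot\nabla L(\omega)|\le L(\theta)+(2s-1)L(\omega).$$
Lemma 3.1 gives $|\xi_m(\theta)|=|\xi_{-m}(\theta+m)|$ for every $m$. Changing variables term by term,
$$\int\sum_m|\xi_m|^2L(\theta)\,d\theta=\int\sum_m|\xi_m|^2L(\theta+m)\,d\theta .$$
These two displays and (4) show that
$$\int\sum_m|\xi_m|^2\,|\theta\cdot\nabla L(\theta+m)|\,d\theta\le2s\int\Delta .$$

Thus (6) is absolutely integrable. Integration by parts gives $-\int\theta\cdot\nabla\Delta=d\int\Delta$, because by (3) the boundary term at radius $R$ is $O(R^{d-2s})$. Using $LG_0=1-uG_0$, we obtain
$$d\int\Delta\ge-2s\int\Delta+4s\int\Delta-4su\int G_0\Delta,$$
that is,
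$$2u\int G_0\Delta\ge\alpha\int\Delta.\tag{7}$$

Differentiating $(2\pi)^{-d}\int G_0=c_Lu^{-\alpha}$ shows that $u\int G_0^2=\alpha\int G_0$. We may differentiate $F$ under the integral because $\sum_m|a_m|^2\le G/t$. Expanding $G^2=(G_0+\Delta)^2$ in (5) and applying (7),
$$-uF'(t)\ge\alpha F(t)+(2\pi)^{-d}\,u\int\Delta^2.\tag{8}$$

It remains to bound the last term from below. By (3), $\Delta\le1/L-1/(L+u)\le u/L^2$. So $\tilde\Delta(\theta)=u\Delta(u^{1/(2s)}\theta)$ satisfies $0\le\tilde\Delta\le L^{-2}$. Let
$$J=e^y-1=\frac1{(2\pi)^dc_L}\int\tilde\Delta .$$
We may suppose $J>0$. Splitting the integral at radius $R\ge1$ and using $4s-d>d$ gives $J\le CR^{d/2}\|\tilde\Delta\|_2+CR^{-d}$. Take $R^d$ to be a large constant times $1/\min(1,J)$. Then $\|\tilde\Delta\|_2^2\ge cJ^2\min(1,J)$. Since $u\int\Delta^2=u^{-\alpha}\|\tilde\Delta\|_2^2$, dividing (8) by $F$ gives
$$-u\frac{dy}{dt}\ge c\,\frac{J^2\min(1,J)}{1+J}\ge c\min(1,y)^3 .\qquad∎$$

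The integration by parts is akin to the virial identities and sum rules of spectral theory; see Harrell and Stubbe (2011) for periodic operators. The same representation also measures the cost of having few locations.

**Lemma 3.2.**

(a) If $\eta$ is supported on $n$ points, then
$$e^y-1\ge\frac{c\,(\rho/u)^2}{1+(n/\ell^d)^{1/\beta}/u}.$$

(b) If $y'$ is computed from another symbol $L'$ of the same degree, then $e^y-1\le C(e^{y'}-1)$, with $C$ depending only on $L$ and $L'$.

*Proof.* We have $B_\theta(\phi,\xi)=-G_0(\ell^{-d}\int_Q\phi\,d\eta-\rho\phi_0)$. Hence, by (4),
$$\Delta=G_0^2\,\sup_{\phi\ne0}\frac{|\ell^{-d}\int_Q\phi\,d\eta-\rho\phi_0|^2}{B_\theta[\phi]}.\tag{9}$$
Replacing $L$ by $L'$ changes $G_0$, $B_\theta$ and $c_L$ by bounded factors. This proves (b).

For (a), assume $n\ge1$ and split $Q$ into cells of side $l=\ell/\lceil3(2n)^{1/d}\rceil$. The cells containing an atom, together with their periodic neighbors, fill at most half of $Q$. Let $\phi$ be the indicator of this union, convolved with a fixed nonnegative mollifier scaled to radius $l/2$. Then $0\le\phi\le1$, $\phi=1$ at the atoms, $\phi_0\le1/2$, and $\sum_mL(m)|\phi_m|^2\le Cl^{-2s}$.

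On $\{L(\theta)\le u\}$, a set of volume $cu^\beta$, formula (9) gives $\Delta\ge c(\rho/u)^2/(l^{-2s}+u)$. Integrate over this set and divide by $c_Lu^{\beta-1}$. ∎

### 3.2 Back to the input domain

Fix $\delta\in(0,1/2)$. Let $Q_i$ be the half-open cubes of a grid of mesh $\ell\le\delta$ whose closures lie in the interior of $D$. Let $r_i$, $w_i$ and $p_i^*/\ell^d$ be the values of $r$, $w$ and $p^*$ at their centers. Take $\ell$ small enough that the cubes fill at least half of $D$, that $|r/r_i-1|\le\delta$ on $Q_i$, and that
$$\sum_i\Big|p_i^*-\int_{Q_i}p^*\Big|+\int_{D\setminus\bigcup Q_i}p^*\le\delta .$$
Let $F_i$ be the function $F$ for the restriction of $\eta$ to $Q_i$. The following lemma is proved in Appendix B.

**Lemma 3.3.** For each $\delta$ and each sufficiently small $\ell$, there is $N_0$ such that the following holds for $N\ge N_0$. Let $\eta$ be any finite measure on $D$. Let $\zeta$ have constant density $t_i\ge\delta N$ on each $Q_i$ and density $\delta N$ on the rest of $D$. Then
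$$\Big|I(\eta+\zeta)-\sum_iw_i\ell^dF_i(t_i)\Big|\le\delta\,C_*N^{-\alpha}.$$

Now let $\eta$ come from an $N$-run design with $N_i$ runs in $Q_i$. Take $t_i=\delta N$, and let $\rho_i,u_i,y_i$ be the corresponding quantities from Section 3.1. Put
$$Y=\frac{N^\alpha I_N}{C_*},\qquad p_i=\frac{r_iu_i\ell^d}{N},\qquad z_i=\frac{p_i}{p_i^*}.$$
Then $\sum_i|p_i-N_i/N|\le C\delta$, so $\sum_ip_i\le1+C\delta$. Substituting the definitions of $C_*$ and $p^*$,
$$A_i:=\frac{N^\alpha w_i\ell^dF_i(\delta N)}{C_*}=p_i^*z_i^{-\alpha}e^{y_i}.\tag{10}$$

Let $A=\sum_iA_i$, and note that
$$\psi(z):=z^{-\alpha}+\alpha z-1-\alpha\ge c\min\{|z-1|,(z-1)^2\}.$$
Adding precision decreases $I$. So Lemma 3.3 and (10) give, for large $N$,
$$Y\ge A-\delta,\qquad A=1+E_1+E_2+O(\delta),\tag{11}$$
where
$$E_1=\sum_ip_i^*\psi(z_i)+\alpha\Big(1-\sum_ip_i\Big)_+,\qquad E_2=\sum_ip_i^*z_i^{-\alpha}(e^{y_i}-1).$$
Both terms are nonnegative. The first is the loss from misallocating runs among cubes, and the second is the loss from their arrangement within cubes. Since $\delta$ is arbitrary,
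$$\liminf_{N\to\infty}N^\alpha I_N^*\ge C_*.\tag{12}$$

### 3.3 A condition for near optimality

We can now show that a design admitting no unusually good next run is already nearly optimal.

**Proposition 3.2.** There is $C_0$ such that, for each sufficiently small $\gamma>0$ and all $N\ge N_0(\gamma)$, every $N$-run design satisfies
$$N\max_D\frac{q_\eta}{r}\le(\alpha+\gamma)I_N\quad\Longrightarrow\quad Y\le1+C_0\gamma^{1/4}.$$

*Proof.* We may assume $Y\ge1$. Take $\delta=\gamma^2$, and write $K=(\alpha+\gamma)Y$ and $\hat y_i=\min(1,y_i)$.

*Step 1: a trial augmentation.* Insert $f=k_\eta(\cdot,x)$ into the last expression in (1) for $v_{\eta+\zeta}(x)$, and integrate against $w$. This gives the usual tangent inequality
$$I(\eta)-I(\eta+\zeta)\le\int q_\eta\,d\zeta\le\max_D\frac{q_\eta}r\int r\,d\zeta .\tag{13}$$
For a set $S$ of cubes, choose $t_i=\delta N+\gamma u_i$ on $S$ and $t_i=\delta N$ elsewhere. Then $\int r\,d\zeta\le N(C\delta+\gamma\sum_Sp_i)$.

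For $i\in S$, $u_i$ is multiplied by $1+\gamma$. Along the way, either $y_i$ drops by $\hat y_i/2$, or it stays above $\hat y_i/2$ and Proposition 3.1 applies throughout. In both cases it drops by at least $c\gamma\hat y_i^3$. Thus $A_i$ drops by at least $\gamma A_i(\alpha+c\hat y_i^3-C\gamma)$. By (13), Lemma 3.3 and the hypothesis,
$$Y-A+\gamma\sum_{i\in S}\big\{A_i(\alpha+c\hat y_i^3-C\gamma)-Kp_i\big\}\le C\gamma^2Y.\tag{14}$$

*Step 2: most cubes are efficient.* Taking $S=\emptyset$ and using (11) gives $|Y-A|\le C\gamma^2Y$. Let
$$\epsilon_i=\big\{A_i(\alpha+c\hat y_i^3)-Kp_i\big\}_+ .$$
Taking $S=\{i:\epsilon_i>0\}$ in (14) gives $\sum_i\epsilon_i\le C\gamma Y$. Consequently
$$c\sum_iA_i\hat y_i^3\le K\sum_ip_i-\alpha A+\sum_i\epsilon_i\le C\gamma Y .$$
Call a cube *good* if $y_i\le\gamma^{1/4}$ and $\epsilon_i\le\gamma^{1/2}A_i$. By the last two bounds, the other cubes contribute at most $C\gamma^{1/4}Y$ to $A$.

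*Step 3: summing over good cubes.* A good cube satisfies $(\alpha-\gamma^{1/2})A_i\le Kp_i^*z_i$. Eliminating $z_i$ by (10),
$$(A_i/p_i^*)^{1+\alpha}\le e^{y_i}\Big(\frac K{\alpha-\gamma^{1/2}}\Big)^\alpha\le(1+C\gamma^{1/4})Y^\alpha .$$
Since $\sum_ip_i^*\le1+\delta$, it follows that
$$(1-C\gamma^{1/4})Y\le\sum_{\rm good}A_i\le(1+C\gamma^{1/4})Y^{\alpha/(1+\alpha)} .$$
Rearranging proves the claim. ∎

### 3.4 Greedy sequences

Define the *resolution* $b=b_N\in(0,1]$ of a design by $b^{2\nu}=\sigma_N^2/k(0,0)$. It decreases as runs are added. Appendix A proves the following bounds.

**Lemma 3.4.** For every design and every $f\in H^s(\mathbb R^d)$,
$$M_N\ge cb^{4\nu+d},\qquad \int_Df^2\le Cb^{2s}H_\eta[f].$$

*Proof of Theorem 2.1.* Consider a nearly greedy sequence. Its gains $(1-\tau_N)M_N$ are summable, while $\sum(1-\tau_N)=\infty$. Lemma 3.4 and monotonicity of $b_N$ therefore imply $\lambda_N\to0$. By (2),
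$$I_N-I_{N+1}\ge(1-\tau_N')\max_D\frac{q_\eta}r,\qquad \tau_N'=\tau_N+\lambda_N .$$

Fix a small $\gamma$, and write $Y_N=N^\alpha I_N/C_*$. Always $\log Y_{N+1}\le\log Y_N+\alpha/N$. If $N\ge N_0(\gamma)$ and $Y_N>1+C_0\gamma^{1/4}$, Proposition 3.2 improves this to
$$\log Y_{N+1}\le\log Y_N+\frac{\alpha-(1-\tau_N')(\alpha+\gamma)}N\le\log Y_N+\frac{2\tau_N'-\gamma}N .$$
Let $\epsilon_j=\sup_{i\ge j}i^{-1}\sum_{l\le i}\tau_l'$, which tends to zero. Summation by parts gives
$$\sum_{i=j}^N\frac{2\tau_i'-\gamma}i\le2\epsilon_j-(\gamma-2\epsilon_j)\sum_{i=j}^N\frac1i .$$
Hence $Y_N$ cannot remain above $1+C_0\gamma^{1/4}$ forever. Moreover, an excursion above this level that begins at a large time $j$ overshoots it, on the log scale, by at most $\alpha/(j-1)+2\epsilon_j$. So $\limsup Y_N\le1+C_0\gamma^{1/4}$. Letting $\gamma\to0$ and using (12) proves (a) and the first assertion of (b).

For large $N$, at least $N/4$ indices $j\in[N/2,N)$ have $\tau_j\le1/2$. Their gains sum to at most $CN^{-\alpha}$, so one of them has $M_j\le CN^{-1-\alpha}$. Since $1+\alpha=(4\nu+d)/(2s)$, Lemma 3.4 gives
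$$b_N\le b_j\le CN^{-1/(2s)}.\tag{15}$$
This is the second assertion of (b).

For (c), (11) gives $E_1\le C\delta$ for large $N$. The lower bound on $\psi$ and Cauchy–Schwarz then give $\sum_i|p_i-p_i^*|\le C\sqrt\delta$. Hence $\sum_i|N_i/N-\int_{Q_i}p^*|\le C\sqrt\delta$. The cubes have side at most $\delta$ and carry all but $\delta$ of the mass of $p^*$, so weak convergence follows. ∎

*Proof of Theorem 2.2(a).* At least half of the cubes contain at most $C\kappa\ell^dN^\beta$ unique locations. Their weights $p_i^*$ sum to at least $c$. Consider one such cube.

If $z_i\notin[1/2,2]$, it contributes at least $cp_i^*$ to $E_1$. Otherwise $cN\le u_i\le CN$, and $\rho_i\ge u_i/2$ provided $\delta$ is small. Lemma 3.2(a) then shows that it contributes at least $c\kappa^{-1/\beta}p_i^*$ to $E_2$.

By (11), $Y\ge1+c\kappa^{-1/\beta}-C\delta$ for large $N$. Take $\delta$ small and apply Theorem 2.1(a). ∎

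## 4 Lookahead, replication and inference

Implementations depart from exact greedy search in several ways. Here we show that the main ones preserve optimality.

### 4.1 Stability of the gain

**Lemma 4.1.** The following bounds hold uniformly over designs.

(i) Adding any $j$ runs, with $j\lambda_N\le1$, changes the gain function by at most $Cj\lambda_NM_N$ everywhere.

(ii) If $|x-x'|\le\epsilon b_N$, then $|g_N(x)-g_N(x')|\le o(1)M_N$ as $\epsilon\to0$.

(iii) Recomputing the gain with a noise function $\hat r$ satisfying $|r/\hat r-1|\le\epsilon\le1/2$ changes it by at most $C\epsilon M_N$ everywhere.

*Proof.* Note that $\sqrt{q_\eta(x)}$ is the $L^2(w)$ norm of $k_\eta(\cdot,x)$, and that $\max q_\eta\le CM_N$.

(i) A run at $x'$ subtracts $k_\eta(\cdot,x')k_\eta(x,x')/\{r(x')+v_\eta(x')\}$ from $k_\eta(\cdot,x)$. This changes $\sqrt{q_\eta(x)}$ by at most $\lambda_N\max\sqrt{q_\eta}$. After $j$ runs the change is at most $\{(1+\lambda_N)^j-1\}\max\sqrt{q_\eta}$. The denominator in (2) changes by a factor of at most $1+\lambda_N$.

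For the other parts, $2s+2\nu=4\nu+d$ and Lemma 3.4 give the implication
$$H_\eta[\phi]\le\epsilon^2b^{2\nu}\quad\Longrightarrow\quad\int_D\phi^2w\le C\epsilon^2M_N.\tag{16}$$

(ii) Let $\phi=k_\eta(\cdot,x)-k_\eta(\cdot,x')$. By Lemma 3.4 and inequality (18) of Appendix A,
$$H_\eta[\phi]=\sup_f\frac{|f(x)-f(x')|^2}{H_\eta[f]}\le C\epsilon^{2\mu}b^{2\nu}$$
for some $\mu>0$. Now (16) controls the numerators in (2). For the denominators, use $|\sqrt{v_\eta(x)}-\sqrt{v_\eta(x')}|^2\le H_\eta[\phi]$ and uniform continuity of $r$.

(iii) The recomputed form satisfies $|\hat H-H_\eta|\le\epsilon H_\eta$. The difference $\phi=\hat k(\cdot,x)-k_\eta(\cdot,x)$ of the posterior kernels obeys $\hat H[\phi]=(H_\eta-\hat H)(k_\eta(\cdot,x),\phi)$. Cauchy–Schwarz gives $H_\eta[\phi]\le4\epsilon^2\sigma_N^2$, and (16) applies. By (1), the denominators differ by a factor $1+O(\epsilon)$. ∎

### 4.2 Looking ahead and replicating

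The scheme of Binois et al. (2019) with horizon $h$ compares $h+1$ paths, each consisting of $h+1$ hypothetical runs. Path $j$ maximizes the gain over $D$ at its $j$th step, and takes the best replicate at every other step. The first run of a path with the smallest final IMSPE is then performed.

**Proposition 4.1.** From any nonempty initial design, each of the following rules is nearly greedy, and hence asymptotically optimal.

(a) *Lookahead*, with any horizons satisfying $h_N^2\lambda_N\to0$.

(b) *Replication in blocks:* find a maximizer of $g_N$ and run it $\lceil\epsilon_N/\lambda_N\rceil$ times, where $\epsilon_N$ is positive and decreases to zero.

(c) *Thresholding:* move a maximizer of $g_N$ by $o(N^{-1/(2s)})$, for example to an existing location or to a candidate grid.

The same holds when these rules are computed with estimates $\hat r_N$ satisfying $\sup_D|\hat r_N/r-1|\to0$.

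*Proof.* (a) If the explore-first path is selected, the step is greedy. Otherwise $h=h_N\ge1$. The explore-first path can replicate its first location at each later step. By Lemma 4.1(i), its total gain is at least $(h+1-Ch^2\lambda_N)M_N$. The selected path gains at most $g_N(x_{N+1})+(h+Ch^2\lambda_N)M_N$. Comparing the two gives $\tau_N\le Ch^2\lambda_N$.

(b) By Lemma 4.1(i), every run in a block begun at a large time $N$ has $\tau\le C\epsilon_N$.

(c) By (12), $\sigma_N^2\ge cN^{-\alpha}$, so $b_N\ge cN^{-1/(2s)}$. Apply Lemma 4.1(ii).

Finally, the proof of Lemma 4.1(i) uses only upper and lower bounds on the noise, so it also applies with $\hat r_N$. By part (iii), using $\hat r_N$ then adds $o(1)$ to each bound on $\tau$. ∎

For example, any horizons capped at $\lfloor(\lambda_N\log N)^{-1/2}\rfloor$ satisfy (a). By Theorem 2.1(b), this cap grows at least like $N^{\alpha/2}/\sqrt{\log N}$.

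*Proof of Theorem 2.2(b).* Use rule (b) with $\epsilon_N=\sup_{j\ge N}(j^\beta/\bar n_j)^{1/2}$. By Theorem 2.1(b), a block begun at a large time $j\le N$ has length at least $c\epsilon_Nj^\alpha$. So at most $1+C2^{i\beta}/\epsilon_N$ of these blocks begin in $[2^i,2^{i+1})$. Each block adds at most one location. Summing over $i$,
$$n=O(\log N+N^\beta/\epsilon_N)=O\big(\log N+(N^\beta\bar n_N)^{1/2}\big)=o(\bar n_N).\qquad∎$$

The same count bounds the number of times the criterion has to be optimized.

### 4.3 Unknown noise and hyperparameters

Estimates suitable for Proposition 4.1 are cheap to obtain. Once $N$ passes $2^j$, for large $j$, spend $j^2$ runs at each point of a $(1/j)$-net of $D$ with $O(j^d)$ points. Estimate $r(x)$ by the sample variance at the nearest net point. Chi-square tail bounds and the Borel–Cantelli lemma give uniform consistency almost surely. The $O((\log N)^{d+3})$ extra runs do not affect near greediness.

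The scale and lengthscales need not be known at the design stage.

**Proposition 4.2.** Let $k$ and $k'$ be admissible with the same smoothness. A sequence that is nearly greedy for $k'$ is asymptotically optimal for $k$.

*Proof.* Primes refer to $k'$, and constants may depend on both kernels. Lemma 3.4, (15) and the equivalence of the two norms give, for large $N$,
$$\int_Df^2\le CN^{-1}H_\eta'[f]\le CN^{-1}H_\eta[f].$$
Adding density $\delta N$ on $D$ therefore increases $H_\eta$ by a factor of at most $1+C\delta$. By (1) and Lemma 3.3, $Y\le(1+C\delta)(A+\delta)$.

Use one grid for both kernels. They share $p^*$, so $E_1=E_1'$. Lemma 3.2(b) gives $E_2\le CE_2'$. Since $Y'\to1$, (11) gives $E_1'+E_2'\le C\delta$ for large $N$. Hence $\limsup Y\le1+C\delta$, and $\delta$ is arbitrary. ∎

## 5 Examples

### 5.1 Matérn kernels

For an isotropic kernel whose spectral density $1/\Lambda$ has tail $S_0|\omega|^{-2s}$,
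$$c_L=\frac{V_d\,S_0^\beta}{(2\pi)^d}\,\frac{\pi\beta}{\sin\pi\beta},$$
where $V_d$ is the volume of the unit ball. With $w\equiv1$, greedy search places its runs with limiting density proportional to $r^{2\nu/(4\nu+d)}$.

| $d$ | $\nu$ | IMSPE order | Density of runs | Unique locations needed |
|---|---|---|---|---|
| 1 | 1/2 | $N^{-1/2}$ | $\propto r^{1/3}$ | $n\gg N^{1/2}$ |
| 1 | 5/2 | $N^{-5/6}$ | $\propto r^{5/11}$ | $n\gg N^{1/6}$ |
| 2 | 5/2 | $N^{-5/7}$ | $\propto r^{5/12}$ | $n\gg N^{2/7}$ |

The exponent of $r$ is always below the Neyman value $1/2$, and approaches it as $\nu\to\infty$. When $\nu>d$, we have $3\beta<1$. An asymptotically optimal design can then be chosen so that the $O(n^3)$ matrix decomposition costs $o(N)$.

### 5.2 The role of noise

Greedy design need not be optimal without noise. For a Brownian bridge observed exactly, IMSPE is one sixth of the sum of the squared gaps, and the greedy rule bisects a longest gap. When there are $3\cdot2^{j-1}$ gaps, its IMSPE is $2^{-j}/8$. Equal spacing gives $2^{-j}/9$, so the ratio $9/8$ recurs forever. With noise, a region at the resolution scale receives about $N^\alpha$ runs, so later runs can compensate for any single choice.

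## 6 Conclusion and perspectives

For Matérn surrogates of noisy simulators, the joint choice of locations and replicate counts has a simple first-order solution. Greedy search attains the optimal error without knowing the final budget. It can do so with any number of unique locations that grows faster than $N^{d/(2\nu+d)}$, and no design can do so with fewer. Lookahead therefore cannot improve the leading constant. Its lasting benefit is computational, in line with the running times reported by Binois et al. (2019).

Several questions remain. Our localization uses compactness and gives no rate for $I_N/I_N^*\to1$. Proposition 4.2 allows wrong hyperparameters, but not wrong smoothness or continual re-estimation of the kernel. Admissibility excludes the Gaussian kernel. It also excludes the separable Matérn kernels used by Binois et al. when $d\ge2$. Their symbols are not convex, so (7) would need a different proof.

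## References

Ankenman, B., Nelson, B. L., and Staum, J. (2010). "Stochastic kriging for simulation metamodeling." *Operations Research*, 58, 371–382.

Bect, J., Bachoc, F., and Ginsbourger, D. (2019). "A supermartingale approach to Gaussian process based sequential design of experiments." *Bernoulli*, 25, 2883–2919.

Bian, A. A., Buhmann, J. M., Krause, A., and Tschiatschek, S. (2017). "Guarantees for greedy maximization of non-submodular functions with applications." arXiv:1703.02100.

Binois, M., Huang, J., Gramacy, R. B., and Ludkovski, M. (2019). "Replication or exploration? Sequential design for stochastic simulation experiments." *Technometrics*, 61, 7–23. arXiv:1710.03206.

Chamon, L. F. O. and Ribeiro, A. (2017). "Approximate supermodularity bounds for experimental design." arXiv:1711.01501.

Cohn, D. A. (1996). "Neural network exploration using optimal experiment design." *Neural Networks*, 9, 1071–1083.

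Harrell, E. M. and Stubbe, J. (2011). "Trace identities for commutators, with applications to the distribution of eigenvalues." *Transactions of the AMS*, 363. arXiv:0903.0563.

Kuchment, P. (2016). "An overview of periodic elliptic operators." *Bulletin of the AMS*, 53, 343–414.

Le Gratiet, L. and Garnier, J. (2015). "Asymptotic analysis of the learning curve for Gaussian process regression." *Machine Learning*, 98, 407–433. See also arXiv:1210.2879.

Mussmann, S. (2026). "The approximation ratio for the risk of myopic Bayesian active learning for linear regression." arXiv:2607.06642.

Opper, M. and Vivarelli, F. (1999). "General bounds on Bayes errors for regression with Gaussian processes." In *Advances in Neural Information Processing Systems*, 11.

Plaskota, L. (1996). *Noisy Information and Computational Complexity*. Cambridge University Press.

Ritter, K. (2000). *Average-Case Analysis of Numerical Problems*. Springer.

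Sacks, J., Welch, W. J., Mitchell, T. J., and Wynn, H. P. (1989). "Design and analysis of computer experiments." *Statistical Science*, 4, 409–423.

Seo, S., Wallat, M., Graepel, T., and Obermayer, K. (2000). "Gaussian process regression: Active data selection and test point rejection." In *Proceedings of IJCNN*, III, 241–246.

Silverman, B. W. (1984). "Spline smoothing: The equivalent variable kernel method." *Annals of Statistics*, 12, 898–916.

Stein, E. M. (1970). *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press.

Wu, C.-F. and Wynn, H. P. (1978). "The convergence of general step-length algorithms for regular optimum design criteria." *Annals of Statistics*, 6, 1273–1285.

Wynn, H. P. (1970). "The sequential generation of D-optimum experimental designs." *Annals of Mathematical Statistics*, 41, 1655–1664.

Zhu, H. and Li, C. (2026). "Fast and provably accurate sequential designs using Hilbert space Gaussian processes." arXiv:2604.20414.

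## A Sobolev estimates

A bounded Lipschitz domain has a single linear extension operator that is bounded from $H^j(D)$ to $H^j(\mathbb R^d)$ for every integer $j\ge0$ (Stein, 1970, Chapter VI, Theorem 5). Compose it with restriction to $D$ and interpolate. Each $f\in H^s(\mathbb R^d)$ then agrees on $D$ with a function $\tilde f$ satisfying
$$\|\tilde f\|_2\le C\|f\|_{L^2(D)},\qquad \|\tilde f\|_\Lambda\le C\|f\|_\Lambda .$$
Fix $0<\mu<\min(1,\nu)$. Apply the embedding $H^s\subset C^\mu$ to $\tilde f(l\,\cdot)$. For $l>0$ and $x,x'\in D$, this gives
$$f(x)^2\le Cl^{-d}\Big(\int_Df^2+l^{2s}\|f\|_\Lambda^2\Big),\tag{17}$$
$$|f(x)-f(x')|^2\le C\Big(\frac{|x-x'|}l\Big)^{2\mu}l^{-d}\Big(\int_Df^2+l^{2s}\|f\|_\Lambda^2\Big).\tag{18}$$

*Proof of Lemma 3.4.* Write $\sigma=\sigma_N$. Let $x$ maximize $v_\eta$, and take $f=k_\eta(\cdot,x)$. Then $f(x)=\sigma^2$ and $\|f\|_\Lambda^2\le\sigma^2$. Inequality (17) with $l=\epsilon b$ gives
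$$\sigma^4\le C(\epsilon b)^{-d}q_\eta(x)+C\epsilon^{2\nu}\sigma^4 .$$
A small fixed $\epsilon$ yields $q_\eta(x)\ge c\sigma^4b^d$. The denominator in (2) is bounded, so the first claim follows.

For the second, let $f$ be arbitrary. Fix $\chi\in C_c^\infty$ with $\chi(0)=1$, and set $f_x(z)=\tilde f(z)\chi((z-x)/R)$. By (1), $f(x)^2\le\sigma^2H_\eta[f_x]$ for $x\in D$. Plancherel's identity and $\Lambda(\omega+\omega')\le C\{\Lambda(\omega)+|\omega'|^{2s}\}$ give
$$\int_{\mathbb R^d}\|f_x\|_\Lambda^2dx=(2\pi)^{-2d}\iint\Lambda(\omega+\omega')|\hat{\tilde f}(\omega)|^2|R^d\hat\chi(R\omega')|^2d\omega\,d\omega'\le CR^d\big(\|\tilde f\|_\Lambda^2+R^{-2s}\|\tilde f\|_2^2\big).$$
Also $\iint f_x^2\,d\eta\,dx=R^d\|\chi\|_2^2\int f^2d\eta$. Therefore
$$\int_Df^2\le C\sigma^2R^dH_\eta[f]+C\sigma^2R^{-2\nu}\int_Df^2 .$$
Take $R$ to be a large fixed multiple of $b$ and absorb the last term. ∎

## B Localization

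**Lemma B.1.** Let $\Lambda_1,\Lambda_2$ be continuous, even, positive and asymptotic to $L$. Let $U$ be open, let $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, and let $\epsilon>0$. There is $C'$ such that
$$\|\chi f\|_{\Lambda_1}^2\le(1+\epsilon)\|f\|_{\Lambda_2}^2+C'\int_Uf^2\qquad\text{for all }f\in H^s(\mathbb R^d).$$

*Proof.* Multiplication by $\chi$ is bounded on $H^s$. So if the claim fails, there are $f_j$ with $\|f_j\|_{\Lambda_2}=1$, $\int_Uf_j^2\to0$ and $\|\chi f_j\|_{\Lambda_1}^2\ge1+\epsilon$. Along a subsequence, $f_j$ converges weakly to some $f$ vanishing on $U$. Then $\phi_j=f_j-f$ converges weakly to zero, $\limsup\|\phi_j\|_{\Lambda_2}\le1$, and $\chi\phi_j=\chi f_j$.

Split $\phi_j$ at frequency $R$. The low-frequency part and each of its derivatives tend to zero pointwise and boundedly. Its product with $\chi$ therefore tends to zero in $H^s$.

Let $P_1,P_2$ be the Fourier multipliers with symbols $\sqrt{\Lambda_1},\sqrt{\Lambda_2}$. For the high-frequency part $\phi$, Minkowski's inequality gives $\|P_1(\chi\phi)-\chi P_2\phi\|_2\le\epsilon_R\|\phi\|_{\Lambda_2}$, where
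$$\epsilon_R=(2\pi)^{-d}\int|\hat\chi(\omega')|\sup_{|\omega|>R}\bigg|\sqrt{\frac{\Lambda_1(\omega+\omega')}{\Lambda_2(\omega)}}-1\bigg|\,d\omega' .$$
The supremum is at most $C(1+|\omega'|)^s$ and tends to zero for each $\omega'$ as $R\to\infty$. Hence $\epsilon_R\to0$. Since $\|\chi P_2\phi\|_2\le\|\phi\|_{\Lambda_2}$, we get $\limsup\|\chi f_j\|_{\Lambda_1}\le1+\epsilon_R$. This is a contradiction for large $R$. ∎

*Proof of Lemma 3.3.* Write $H=H_{\eta+\zeta}$ and $v=v_{\eta+\zeta}$. Let $\mathcal E$ and $v_i$ be the periodic form and variance for $Q_i$ with $t=t_i$. Inequality (17) with $l=N^{-1/(2s)}$ gives $v\le C\delta^{-1}N^{-\alpha}$ on $D$. Dropping $\eta^{\rm per}$ from $\mathcal E$ gives $v_i\le c_L(\delta N)^{-\alpha}$. These bounds do not depend on $\ell$, $\eta$ or the $t_i$.

The boundary of $D$ has measure zero and $w$ is uniformly continuous. So for small $\ell$, discarding $D\setminus\bigcup Q_i$ and replacing $w$ by $w_i$ changes $I(\eta+\zeta)$ by at most $\delta C_*N^{-\alpha}/3$.

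Fix such an $\ell$. Choose cutoffs $\chi_i$ compactly supported in the interiors $U_i$ of the cubes, with $0\le\chi_i\le1$. We may take the sets $Q_i\cap\{\chi_i\ne1\}$ so small that together they contribute at most $\delta C_*N^{-\alpha}/3$ to the difference being estimated.

On $U_i$, the two forms involve the same precision measure, which dominates $\delta N$ times Lebesgue measure. Moreover $\delta N\|f\|_2^2\le\mathcal E[f]$. Apply Lemma B.1 with $(\Lambda_1,\Lambda_2)$ equal to $(L+1,\Lambda)$, and then to $(\Lambda,L+1)$. For any $\epsilon\in(0,1)$,
$$\mathcal E[\chi_if]\le\Big(1+\epsilon+\frac{C'}{\delta N}\Big)H[f],\qquad H[\chi_if]\le\Big(1+\epsilon+\frac{C'+2}{\delta N}\Big)\mathcal E[f].$$
Here $C'$ is independent of $\eta$, $t_i$ and $N$. By (1), for large $N$ the variances $v$ and $v_i$ are within a factor $1+2\epsilon$ of each other wherever $\chi_i=1$. Both are $O(N^{-\alpha})$, so a small $\epsilon$ makes the remaining error at most $\delta C_*N^{-\alpha}/3$. ∎
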